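\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\len}{\operatorname{Len}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[The white-noise isoperimetric ratio]{A short proof of the asymptotics of the planar white-noise isoperimetric ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_L$ be the largest ratio of enclosed white noise to length among closed polygonal curves in a disc of radius $L$ with sides of length at least $1$. Cheng, Otto and Palmieri proved that $\E I_L/\ln^{3/4}L$ has a positive finite limit, and expressed it through a $(1+1)$-dimensional action. We give a short proof of both statements, using only Gaussian concentration, the Sudakov--Fernique inequality and Kolmogorov's continuity criterion. Gaussian comparison shows that the expected action is exactly subadditive in the number of scales. An elementary splitting of a path into a graph and short loops replaces the regularity theory for maximizers. It lets us remove a fixed fraction of all scales in one step, after which a union bound controls every random error.
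\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The maximal ratio and its asymptotics}

Let $\xi$ be a white noise on $\mathbb{R}^2$. A \emph{path} is a finite sequence of points $(z_0,\ldots,z_N)$ joined by straight sides, and a \emph{polygon} is a path with $z_N=z_0$. Sides may cross or retrace one another. If $\gamma$ is a polygon with winding number $w(\gamma,\cdot)$, its field term is
\[
W(\gamma):=\int_{\mathbb{R}^2}w(\gamma,z)\,\xi(z).
\]
A dilation multiplies the length $\len(\gamma)$ and, in law, $W(\gamma)$ by the same factor. To maximize their ratio one therefore needs a largest and a smallest scale. With $B_L$ the closed disc of radius $L$ about the origin, let
\begin{gather*}
\Gamma_{L,r}:=\{\mbox{polygons in $B_L$ all of whose sides have length $\ge r$}\},\\
I_{L,r}:=\sup_{\gamma\in\Gamma_{L,r}}\frac{W(\gamma)}{\len(\gamma)},\qquad I_L:=I_{L,1}.
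\end{gather*}
We give a new proof of the main theorem of Cheng, Otto and Palmieri.

\begin{theorem}[{\cite[Theorem 1]{cop}}]\label{T:1}
As $L\uparrow\infty$, the quotient $\E I_L/\ln^{3/4}L$ converges to a limit in $(0,\infty)$.
\end{theorem}

The limit is described by a problem for graphs. For a continuous, piecewise linear $h:[0,1]\to\mathbb{R}$ with $h(0)=h(1)=0$, put
\[
W(h):=\int_0^1dx\int_0^{h(x)}dy\,\xi(x,y),\qquad D(h):=\frac12\int_0^1(h')^2\,dx.
\]
Let $A_l$ be the supremum of $W-D$ over those $h$ whose linear pieces occupy intervals of length $\ge1/l$. After dilating $[0,1]$ to $[0,l]$, this is the action per unit length of \cite{cop}.

\medskip

The link between the two problems is suggested by the following heuristic from \cite{cop}. Suppose that $\E A_l\approx a^*\ln l$ and that polygons with sides of length $l$ achieve the ratio $I$. Replace each side by a graph with sides of length $1$. Per unit length this gains $W(h)$ and costs about $I\,D(h)$, and by scaling the best net gain is $I^{-1/3}a^*\ln l$. So one expects $dI/d\ln L=a^*I^{-1/3}$, that is, $I^{4/3}=\frac43a^*\ln L$. Our proof recovers this constant as well.

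\begin{theorem}[{\cite[Theorem 3]{cop}}]\label{T:2}
The limit $a^*:=\lim_{l\uparrow\infty}\E A_l/\ln l$ exists in $(0,\infty)$, and
\[
\lim_{L\uparrow\infty}\frac{\E I_L}{\ln^{3/4}L}=i^*:=\Big(\frac43a^*\Big)^{3/4}.
\]
\end{theorem}

\subsection{What is simplified}

The proof in \cite{cop} imports the sharp asymptotics of the action from \cite{op} and adapts them to a different cutoff. It develops a regularity theory for the maximizing curve, which holds up to scales $l$ with $\ln l\ll\ln^{1/8}L$. At such scales a union bound over all sides is too crude, so it also constructs a simple almost-maximizer, in order to gain independence, and counts coarse curves. We need none of these steps, for three reasons.

\begin{itemize}
\item[$(i)$] The variance of $W(h)-W(g)$ is the $L^1$ distance of $h$ and $g$. By the triangle inequality and Gaussian comparison, the expected maximal action can only increase if each scale is given its own independent noise. This yields subadditivity with no error term, and hence the existence of $a^*$ (Lemma~\ref{L:sub}).
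\item[$(ii)$] Every almost straight path, optimal or not, is a graph of small slope plus loops whose total length is controlled by the excess length (Lemma~\ref{L:graph}). The loops are paid for by the isoperimetric ratio at scale $l$, which is small compared with $I_L$ as soon as $\ln l$ is a small fraction of $\ln L$.
\item[$(iii)$] We may therefore take $l\approx L^\delta$ with $\delta$ fixed. One step then gains an amount of order $\ln^{3/4}L$, while a union bound over all positions costs only $\ln^{1/2}L$.
\end{itemize}

No earlier result on $I_L$ or $A_l$ is used, not even the order of magnitude. The paper \cite{cop} also contains an error rate, a superconcentration theorem and a variant with relative perimeter. These are separate results and are not reproved here.

\section{Motivations and context}

\subsection{Matching and the random-field Ising model}

The exponent $3/4$ was found by Leighton and Shor \cite{ls} for min-max matching in the plane, and Talagrand \cite[Section 4.7]{t} derived the upper bound by generic chaining. Ding and Wirth \cite{dw} showed that the same exponent governs the correlation length of the planar random-field Ising model. The formulation with polygons and winding numbers comes from the arXiv version of their paper. Cheng, Otto, Palmieri and Wachtel \cite{copw} use the relative version of Theorem~\ref{T:2} to identify the constant in the matching problem.

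\subsection{Curves in a Brownian potential}

Otto, Palmieri and Wagner \cite{opw} proved the existence of the limiting action for a semi-discrete model. They also related it to the supremum of $W$ under a constraint on $D$, and Lemma~\ref{L:leg} is a simple instance of that relation. Otto and Palmieri \cite{op} obtained the expansion $a^*\ln l+O(1)$, which is finer than what we prove or need. In \cite[Section 3.1]{op}, subadditivity of the expected action appears as the naive conclusion one would reach by ignoring that the coarse part of the maximizer depends on the noise. The proof of Lemma~\ref{L:sub} shows that this conclusion is exactly true. As far as we know, this use of the Sudakov--Fernique inequality is new.

The tent functions in Lemma~\ref{L:pos} are a variant of the triangle construction of \cite{dw}, see also \cite{opw}. Shear invariance of the noise is a standard tool for these models \cite{dehp,opw,op}.

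\subsection{Regularity and geometric linearization}

The overall scheme is that of \cite{cop}: coarse-grain the polygon, compare the excess length with $D$, and derive an upper and a lower recursion. The idea of obtaining the a priori upper bound from the recursion itself is also taken from there. Bounding the noise in a short loop by a local isoperimetric ratio is the starting point of the regularity theory of Ried and Wagner \cite{rw} and of \cite{cop}. We combine this bound with a one-dimensional form of the Lipschitz approximation from the theory of minimal surfaces (see \cite[Chapter 23]{m}), proved by a stopping argument of Calder\'on--Zygmund type.

\section{Strategy of the proof}

This section states the lemmas and deduces the theorems from them. The lemmas are proved in Section~\ref{S:details}, and the standard Gaussian facts are collected in the appendix. The letters $c$ and $C$ denote positive universal constants.

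\subsection{Paths, graphs and concentration}

The \emph{chord} of a path $\pi=(z_0,\ldots,z_N)$ is the oriented segment $[z_0,z_N]$. We let $W(\pi)$ be the field term of the polygon obtained by returning along the chord. We work with the version of $W$ from Lemma~\ref{A:version}. It is continuous in the vertices, odd under reversal, and unchanged when a side is subdivided or an excursion $z\to z'\to z$ is inserted. If a path $\pi$, closed or not, is cut at vertices into $\pi_1,\ldots,\pi_m$, and $\bar\pi$ is the path formed by their chords, then
\begin{equation}\label{e:add}
W(\pi)=W(\bar\pi)+\sum_{n=1}^mW(\pi_n).
\end{equation}
The same lemma gives $I_L\ge0$, $\E I_L<\infty$ and $\Var W(\gamma)\le\len(\gamma)^2$ for polygons $\gamma$. By scaling, $I_{L,r}$ has the law of $I_{L/r}$.

\medskip

For graphs, $W(h)-W(g)$ is the signed integral of $\xi$ over the region between $g$ and $h$. Therefore
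\begin{equation}\label{e:metric}
\E\big(W(h)-W(g)\big)^2=\int_0^1|h-g|\,dx.
\end{equation}
In particular,
\begin{equation}\label{e:var}
D(h)\le1\quad\mbox{implies}\quad\max|h|\le1\quad\mbox{and}\quad\Var W(h)\le1.
\end{equation}
The graph of $h$ over an oriented segment $e=[p,q]$ of length $|e|>0$ is the path
\[
\gamma_{e,h}:\quad x\mapsto p+x(q-p)+h(x)(q-p)^\perp,\qquad x\in[0,1],
\]
where $\perp$ is the clockwise rotation by a right angle. The process $h\mapsto W(\gamma_{e,h})/|e|$ has the law of $h\mapsto W(h)$, and
\begin{equation}\label{e:len}
\len(\gamma_{e,h})\le|e|\big(1+D(h)\big).
\end{equation}

\medskip

All random errors will be handled by one consequence of Lemma~\ref{A:conc}. Let $S_1,\ldots,S_n$ be integrable suprema of Gaussian families whose variances are at most $v$. Then, whatever their joint law,
\begin{equation}\label{e:union}
\E\max_{i\le n}|S_i-\E S_i|\le C\sqrt{v\ln(n+1)}.
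\end{equation}

\subsection{Subadditivity of the action}

We use two classes of continuous, piecewise linear functions on $[0,1]$ that vanish at $0$ and $1$. Call a point of $(0,1)$ where $h'$ jumps a \emph{kink}. For real $l\ge1$ and integer $k\ge1$ let
\begin{align*}
\cH_l&:=\{h\mid\mbox{any two kinks of $h$ are at distance $\ge1/l$}\},\\
\cG_k&:=\{h\mid\mbox{all kinks of $h$ lie in $k^{-1}\mathbb{Z}$}\}.
\end{align*}
If $\cF$ is one of these classes, set
\[
\alpha(\cF):=\E\sup_{\cF}(W-D),\qquad\mu(\cF):=\E\sup_{\cF\cap\{D\le1\}}W.
\]
The class defining $A_l$ lies between $\cG_{\lfloor l\rfloor}$ and $\cH_l$, so
\begin{equation}\label{e:sandwich}
0\le\alpha(\cG_{\lfloor l\rfloor})\le\E A_l\le\alpha(\cH_l).
\end{equation}
For $t>0$, the substitution $h\mapsto th$ preserves $\cF$, multiplies $D$ by $t^2$ and multiplies the process $W$, in law, by $t^{1/2}$. Hence for $R,\epsilon>0$
\begin{equation}\label{e:scale}
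\E\sup_{\cF}(W-RD)=R^{-1/3}\alpha(\cF),\qquad
\sup_{\cF\cap\{D\le\epsilon\}}W=_{\rm law}\epsilon^{1/4}\sup_{\cF\cap\{D\le1\}}W.
\end{equation}

The first lemma is the key probabilistic step.

\begin{lemma}\label{L:sub}
For every integer $k\ge1$ and real $l\ge1$,
\[
\alpha(\cH_{kl})\le\alpha(\cG_k)+\alpha(\cH_l).
\]
\end{lemma}

The second shows that every scale contributes.

\begin{lemma}\label{L:pos}
For every integer $n\ge1$ we have $\alpha(\cG_{4^n})\ge cn$.
\end{lemma}

The third passes from the penalized problem to the constrained one.

\begin{lemma}\label{L:leg}
For $\lambda\in(0,1)$ there is $C_\lambda<\infty$ such that each of the classes $\cF$ above satisfies
\[
\alpha(\cF)\le3\lambda^{-1/3}\big(\mu(\cF)/4\big)^{4/3}+C_\lambda.
\]
\end{lemma}

Fekete's argument now gives all we need to know about the action.

\begin{lemma}\label{L:lim}
The number $a^*:=\inf_{k\ge2}\alpha(\cG_k)/\ln k$ lies in $(0,\infty)$, and
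\[
\lim_{l\uparrow\infty}\frac{\E A_l}{\ln l}=\lim_{l\uparrow\infty}\frac{\alpha(\cH_l)}{\ln l}=a^*,\qquad
\liminf_{k\uparrow\infty}\frac{\mu(\cG_k)}{\ln^{3/4}k}\ge4\Big(\frac{a^*}3\Big)^{3/4}.
\]
\end{lemma}

\subsection{Graphs and loops}

The geometric linearization rests on the following deterministic fact.

\begin{lemma}\label{L:graph}
Let $0<\eta\le\frac13$. Let $\pi$ be a path with chord $e$ and side lengths in $[1,2]$, and suppose that
\[
\Exc(\pi):=\len(\pi)-|e|\le\eta\len(\pi).
\]
Then $\pi$ can be cut at vertices into pieces with the following properties.
\begin{itemize}
\item[$(i)$] The chords of the pieces form a graph $\gamma_{e,h}$ with $h\in\cH_{2|e|}$, $D(h)\le1$ and $|e|D(h)\le\Exc(\pi)/(1-\eta)$.
\item[$(ii)$] The pieces with more than one side have chords of length $\ge1$, and the total length of these pieces is at most $6\Exc(\pi)/\eta$.
\end{itemize}
\end{lemma}

\subsection{Upper and lower bounds}

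For the upper bound we cut a polygon into arcs of length about $l$ and apply Lemma~\ref{L:graph} to each arc. In the estimate below, the first entry of the maximum is the gain per unit of coarse length. The second is the gain per unit of excess length, and $\E I_{3l}$ accounts for the loops.

\begin{lemma}\label{L:up}
Let $R>0$, $0<\eta\le\frac13$ and $8\le4r\le l\le L$. Then
\begin{align*}
\frac{\E I_L}{1+12r/l}\le\max\Big\{\E I_{2L/r}+R^{-1/3}\alpha(\cH_{4l}),\ \frac R{1-\eta}+\frac{12}\eta\E I_{3l}\Big\}+\frac C\eta\ln^{1/2}L.
\end{align*}
\end{lemma}

For the lower bound we replace each side of a coarse polygon by an optimal graph.

\begin{lemma}\label{L:low}
Let $0<\epsilon\le1$ and let $r$ be an integer with $4\le r\le L$. Then
\[
(1+\epsilon)\Big(1+\frac2r\Big)\E I_{5L}\ge\E I_{L/r}+\Big(1-\frac2r\Big)\epsilon^{1/4}\mu(\cG_{r-2})-C\ln^{1/2}L.
\]
\end{lemma}

\subsection{Proof of Theorems~\ref{T:1} and~\ref{T:2}}

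Let $b(L):=\E I_L/\ln^{3/4}L$. Since $\E I_L$ is finite and nondecreasing, $b$ is locally bounded on $[2,\infty)$. In view of Lemma~\ref{L:lim}, it remains to show that $b(L)\to i^*$.

\medskip

\emph{Upper bound.} Fix $\Lambda_0>i^*$, which means $a^*\Lambda_0^{-4/3}<\frac34$. Choose $\rho\in(0,1)$ with $a^*\rho^{-1/3}\Lambda_0^{-4/3}<\frac34$, and then $\eta\in(0,\frac13]$ with $\rho<1-\eta$. Because $(1-\delta)^{3/4}\le1-\frac34\delta$, we can fix $\delta\in(0,1)$ so small that
\[
\kappa:=\max\Big\{(1-\delta)^{3/4}+\delta a^*\rho^{-1/3}\Lambda_0^{-4/3},\ \frac\rho{1-\eta}+\frac{12}\eta\delta^{3/4}\Big\}<1.
\]
For large $L$ put
\[
r:=L^\delta,\qquad l:=r\ln L,\qquad\Lambda:=\max\{\Lambda_0,b(2L/r),b(3l)\}.
\]
Apply Lemma~\ref{L:up} with $R:=\rho\Lambda\ln^{3/4}L$ and divide by $\Lambda\ln^{3/4}L$. We have $\Lambda\ge\Lambda_0$, $r/l\to0$, and
\[
\frac{\ln(2L/r)}{\ln L}\to1-\delta,\qquad\frac{\ln(3l)}{\ln L}\to\delta,\qquad\frac{\alpha(\cH_{4l})}{\ln L}\to\delta a^*.
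\]
It follows that $b(L)/\Lambda\le\kappa+o(1)$. So there are $\kappa'<1$ and $L_0$ such that, for all $L\ge L_0$, both $2L/r$ and $3l$ lie in $[2,L/2]$ and
\begin{equation}\label{e:contract}
b(L)\le\kappa'\max\{\Lambda_0,b(2L/r),b(3l)\}.
\end{equation}
By induction over the intervals $[2,2^jL_0]$, the function $b$ is bounded by $\max\{\Lambda_0,\sup_{[2,L_0]}b\}$. Thus $\bar b:=\limsup b$ is finite. Since $2L/r$ and $3l$ tend to infinity, \eqref{e:contract} gives $\bar b\le\kappa'\max\{\Lambda_0,\bar b\}$, which forces $\bar b\le\Lambda_0$. As $\Lambda_0>i^*$ was arbitrary, $\bar b\le i^*$.

\medskip

\emph{Lower bound.} We now know that $\underline b:=\liminf b$ lies in $[0,\infty)$. Fix $\delta\in(0,1)$ and apply Lemma~\ref{L:low} with $r:=\lfloor L^\delta\rfloor$ and $\epsilon:=\delta/4$. Divide by $\ln^{3/4}L$ and take the lower limit. By Lemma~\ref{L:lim},
\[
\Big(1+\frac\delta4\Big)\underline b\ge(1-\delta)^{3/4}\underline b+\Big(\frac\delta4\Big)^{1/4}\delta^{3/4}\,4\Big(\frac{a^*}3\Big)^{3/4}=(1-\delta)^{3/4}\underline b+\delta i^*.
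\]
Since $1+\frac\delta4-(1-\delta)^{3/4}=\delta+O(\delta^2)$, letting $\delta\downarrow0$ gives $\underline b\ge i^*$.\qed

\section{Detailed proofs}\label{S:details}

{\sc Proof of Lemma~\ref{L:sub}.}
For $h\in\cH_{kl}$ let $\bar h\in\cG_k$ be its linear interpolation at the multiples of $1/k$, and put
\[
h_i(x):=k\,(h-\bar h)\Big(\frac{i-1+x}k\Big),\qquad x\in[0,1],\quad i=1,\ldots,k.
\]
Then $h_i\in\cH_l$. On each cell of the grid, $\bar h'$ is the average of $h'$, so
\[
D(h)=D(\bar h)+\frac1k\sum_{i=1}^kD(h_i).
\]
Take independent copies $W_0,\ldots,W_k$ of $W$ and consider the Gaussian processes on $\cH_{kl}$
\[
X(h):=(W-D)(h),\qquad Y(h):=(W_0-D)(\bar h)+\frac1k\sum_{i=1}^k(W_i-D)(h_i).
\]
Both have mean $-D(h)$. By \eqref{e:metric} and the triangle inequality,
\begin{align*}
\Var\big(X(h)-X(g)\big)=\int_0^1|h-g|&\le\int_0^1|\bar h-\bar g|+\frac1{k^2}\sum_{i=1}^k\int_0^1|h_i-g_i|\\
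&=\Var\big(Y(h)-Y(g)\big).
\end{align*}
Lemma~\ref{A:sf} gives $\E\sup X\le\E\sup Y$. Maximizing each term of $Y$ separately, we find $\E\sup Y\le\alpha(\cG_k)+\alpha(\cH_l)$.\qed

\medskip

{\sc Proof of Lemma~\ref{L:pos}.}
Let $\phi(x):=\max\{0,\min\{x,1-x\}\}$ and $t>0$. For signs $\sigma_{j,m}=\pm1$ consider
\[
h_\sigma(x):=t\sum_{j=0}^{n-1}\sum_{m=0}^{4^j-1}\sigma_{j,m}4^{-j}\phi(4^jx-m).
\]
These functions belong to $\cG_{4^n}$. The derivatives of the summands are orthogonal, so $D(h_\sigma)=nt^2/2$. Let $x_n:=\E\max_\sigma W(h_\sigma)$, with $x_0=0$, and let $Y_\pm$ be the maximum of $W(h_\sigma)$ over those $\sigma$ with $\sigma_{0,0}=\pm1$.

By \eqref{e:metric}, the process $g\mapsto W(\pm t\phi+g)-W(\pm t\phi)$ has the law of $W$. The terms with $j\ge1$ form four copies of the problem with $n-1$ levels, one over each quarter of $[0,1]$ and each dilated by the factor $\frac14$. Hence $\E Y_\pm=x_{n-1}$, and
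\[
x_n=\E\max\{Y_+,Y_-\}=x_{n-1}+\tfrac12\E|Y_+-Y_-|.
\]
The sum of the terms with $j\ge1$ is at most $t/6$ in absolute value. So the region
\[
U:=\{(x,y)\mid|y|<t(\phi(x)-\tfrac16)\},
\]
which has area $2t/9$, lies below all graphs with $\sigma_{0,0}=1$ and above all graphs with $\sigma_{0,0}=-1$. Consequently $Y_+-Y_-=\int_U\xi+Z$, where $Z$ is centered and depends only on the noise outside $U$. By independence and Jensen's inequality, $\E|Y_+-Y_-|\ge\E|\int_U\xi|=2c\sqrt t$. Thus $\alpha(\cG_{4^n})\ge n(c\sqrt t-t^2/2)$, and it suffices to fix $t$ small.\qed

\medskip

{\sc Proof of Lemma~\ref{L:leg}.}
We may assume $\mu:=\mu(\cF)<\infty$. For integers $j\ge1$ write
\[
\sup_{\cF\cap\{D\le j\}}W=j^{1/4}(\mu+Z_j).
\]
By \eqref{e:scale} the $Z_j$ are centered and have a common law. By \eqref{e:var} and Lemma~\ref{A:conc}, $\E Z_j^4\le C$. Sorting the functions $h$ according to $j-1\le D(h)<j$, we obtain
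\[
\sup_\cF(W-D)\le1+\sup_{x\ge0}\big(\mu x^{1/4}-\lambda x\big)+\sum_{j\ge1}\big(j^{1/4}Z_j-(1-\lambda)j\big)_+.
\]
The supremum over $x$ equals $3\lambda^{-1/3}(\mu/4)^{4/3}$. Since $(x-y)_+\le x^4/y^3$ for $y>0$, the $j$-th term of the series has expectation at most $C(1-\lambda)^{-3}j^{-2}$, which is summable.\qed

\medskip

{\sc Proof of Lemma~\ref{L:lim}.}
A function $h\in\cH_1$ has at most one kink. If $D(h)\le1$, then $W(h)$ is the field term of a triangle in $B_2$. So $\mu(\cH_1)<\infty$ by Lemma~\ref{A:version}, and $\alpha(\cH_1)<\infty$ by Lemma~\ref{L:leg}. As $\cG_2\subset\cH_1$, we have $a^*<\infty$.

Fix $k\ge2$ and let $j:=\lceil\ln l/\ln k\rceil$. Applying Lemma~\ref{L:sub} $j$ times gives
\[
\alpha(\cH_l)\le\alpha(\cH_{k^j})\le j\,\alpha(\cG_k)+\alpha(\cH_1).
\]
Hence $\limsup_l\alpha(\cH_l)/\ln l\le a^*$. On the other hand, $\alpha(\cG_{\lfloor l\rfloor})\ge a^*\ln\lfloor l\rfloor$ by definition. So all three quantities in \eqref{e:sandwich}, divided by $\ln l$, converge to $a^*$. Lemma~\ref{L:pos} then shows that $a^*>0$. The bound on $\mu(\cG_k)$ follows from Lemma~\ref{L:leg} by letting first $k\uparrow\infty$ and then $\lambda\uparrow1$.\qed

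\medskip

{\sc Proof of Lemma~\ref{L:graph}.}
Let the $x$-axis point in the direction of $e$. For a subpath $\pi'$ with length $\ell$ and displacement $(x,y)$, put $\Exc(\pi'):=\ell-x$. This quantity is nonnegative and additive under concatenation, and for $\pi'=\pi$ it agrees with the definition in the statement. Call $\pi'$ \emph{flat} if $\Exc(\pi')\le\eta\ell$. Since $\pi$ itself is flat, there is at least one way of dividing $\pi$ at vertices into flat pieces. Choose one with the largest number of pieces.

\emph{Proof of $(i)$.} Each piece has $x\ge(1-\eta)\ell\ge\frac12$. So the chords form a graph $\gamma_{e,h}$ with $h\in\cH_{2|e|}$. The contribution of a piece $\pi'$ to $|e|D(h)$ is
\[
\frac{y^2}{2x}\le\frac{(\ell-x)(\ell+x)}{2x}\le\frac{\ell}{x}\,(\ell-x)\le\frac{\Exc(\pi')}{1-\eta}.
\]
Summing gives $|e|D(h)\le\Exc(\pi)/(1-\eta)$. As $\Exc(\pi)\le\eta|e|/(1-\eta)$, also $D(h)\le\eta/(1-\eta)^2\le1$.

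\emph{Proof of $(ii)$.} Let $\pi'$ be a piece with $n\ge2$ sides. Its chord has length at least $(1-\eta)\ell\ge\frac43$. Cut $\pi'$ into two parts with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ sides. Each part has length at least $n/3\ge\ell/6$. By maximality one of them is not flat, so $\Exc(\pi')\ge\eta\ell/6$. Summing over these pieces gives the claim.\qed

\medskip

{\sc Proof of Lemma~\ref{L:up}.}
Let $I_{3l}(z)$ be defined like $I_{3l}$, with the disc centered at $z$, and let $J$ be the maximum of $I_{3l}(z)$ over $z\in\mathbb{Z}^2\cap B_{3L}$. A polygon in $B_{2L}$ of length at most $4l$ lies in one of these discs. Hence
\begin{equation}\label{e:short}
W(\gamma)\le J\len(\gamma)\quad\mbox{for all $\gamma\in\Gamma_{2L,1}$ with $\len(\gamma)\le4l$.}
\end{equation}
For each oriented segment $e$ with distinct endpoints in $r\mathbb{Z}^2\cap B_{2L}$ let
\[
G_e:=\sup\Big\{\frac{W(\gamma_{e,h})}{|e|}-RD(h)\ \Big|\ h\in\cH_{4l},\ D(h)\le1\Big\}.
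\]
Put $G:=\max_eG_e$ and $\tilde R:=R/(1-\eta)+12J/\eta$. Note that $G,J\ge0$.

\medskip

\emph{Step 1: a single arc.} Let $\pi\subset B_{2L}$ be a path with endpoints in $r\mathbb{Z}^2$, chord $e$, side lengths in $[1,2]$ and $\len(\pi)\le2l$. We claim that
\begin{equation}\label{e:arc}
W(\pi)\le G|e|+\tilde R\big(\len(\pi)-|e|\big).
\end{equation}
Suppose first that $\Exc(\pi)>\eta\len(\pi)$. The chord has length $0$ or at least $r$, so \eqref{e:short} applies to $\pi$ closed by its chord. It gives $W(\pi)\le2J\len(\pi)\le2J\Exc(\pi)/\eta$, which implies \eqref{e:arc}.

Otherwise cut $\pi$ as in Lemma~\ref{L:graph} and use \eqref{e:add}. Since $h\in\cH_{2|e|}\subset\cH_{4l}$ and $D(h)\le1$, the graph contributes
\[
W(\gamma_{e,h})\le|e|\big(G+RD(h)\big)\le G|e|+\frac R{1-\eta}\Exc(\pi).
\]
Pieces with one side contribute nothing. Any other piece $\pi'$, closed by its chord, satisfies the assumptions of \eqref{e:short} and contributes at most $2J\len(\pi')$. These contributions add up to at most $12J\Exc(\pi)/\eta$, and \eqref{e:arc} follows.

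\medskip

\emph{Step 2: the whole polygon.} We show that
\begin{equation}\label{e:pathwise}
I_L\le(1+12r/l)\max\{I_{2L,r}+G,\tilde R\}.
\end{equation}
Let $\gamma\in\Gamma_{L,1}$. By \eqref{e:short} and $J\le\tilde R$, we may assume $\len(\gamma)>l$. Subdivide the sides so that their lengths lie in $[1,2]$. Cut $\gamma$ at vertices into $N$ arcs of length at most $l$, all but the last of length at least $l-2$. Then $N\le3\len(\gamma)/l$.

For each cut point $z$ choose $\bar z\in r\mathbb{Z}^2$ with $1\le|z-\bar z|\le2r$; the farthest corner of a lattice square containing $z$ will do. Insert the excursion $z\to\bar z\to z$, again subdivided into sides with lengths in $[1,2]$. The new polygon $\gamma'$ lies in $B_{2L}$ and satisfies
\[
W(\gamma')=W(\gamma),\qquad\len(\gamma')\le\len(\gamma)+4rN\le(1+12r/l)\len(\gamma).
\]
The points $\bar z$ divide $\gamma'$ into paths $\pi_1,\ldots,\pi_N$ of length at most $l+4r\le2l$, to which Step 1 applies. Their chords $e_n$, after those of length zero are discarded, form an element of $\Gamma_{2L,r}$, unless none is left. By \eqref{e:add} and \eqref{e:arc},
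\begin{align*}
W(\gamma')&\le\sum_{n=1}^N\Big((I_{2L,r}+G)|e_n|+\tilde R\big(\len(\pi_n)-|e_n|\big)\Big)\\
&\le\max\{I_{2L,r}+G,\tilde R\}\len(\gamma').
\end{align*}
This proves \eqref{e:pathwise}.

\medskip

\emph{Step 3: expectations.} The variables $I_{2L,r}$, $I_{3l}(z)$ and $G_e$ are at most $CL^4$ in number, and each is a supremum of Gaussians with variance at most $1$. Let $Z$ be the largest absolute deviation of any of them from its mean. By \eqref{e:union}, $\E Z\le C\ln^{1/2}L$. By scaling and \eqref{e:scale},
\[
I_{2L,r}\le\E I_{2L/r}+Z,\qquad J\le\E I_{3l}+Z,\qquad G\le R^{-1/3}\alpha(\cH_{4l})+Z.
\]
Insert these bounds into \eqref{e:pathwise} and take expectations.\qed

\medskip

{\sc Proof of Lemma~\ref{L:low}.}
For each oriented segment $e$ with distinct endpoints in $\mathbb{Z}^2\cap B_{2L}$ let
\[
M_e:=\max\Big\{\frac{W(\gamma_{e,h})}{|e|}\ \Big|\ h\in\cG_{r-2},\ D(h)\le\epsilon\Big\}\ge0.
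\]
The maximum is attained by compactness, and $\E M_e=\epsilon^{1/4}\mu(\cG_{r-2})$ by \eqref{e:scale}. For $z\in\mathbb{Z}^2\cap B_{2L}$ let $K_z\ge0$ be the supremum of $W(Q)/r$ over polygons $Q$ with four sides in the disc $z+B_{3r}$. The law of $K_z$ depends on neither $z$ nor $r$, and its mean is finite by Lemma~\ref{A:version}. All the variances involved are bounded by a universal constant. So by \eqref{e:union}, the variables $M:=\min_eM_e$ and $K:=\max_zK_z$ satisfy
\begin{equation}\label{e:MK}
\E M\ge\epsilon^{1/4}\mu(\cG_{r-2})-C\ln^{1/2}L,\qquad\E K\le C\ln^{1/2}L.
\end{equation}

Let $\gamma=(z_0,\ldots,z_N)\in\Gamma_{L,r}$, subdivided so that its side lengths lie in $[r,2r]$. Then $N\le\len(\gamma)/r$. Round each $z_n$ to a nearest point $\bar z_n\in\mathbb{Z}^2$, with $\bar z_N=\bar z_0$, and call the resulting polygon $\bar\gamma$. Each side length changes by at most $2$, so the sides $e_n$ of $\bar\gamma$ satisfy $r-2\le|e_n|\le3r$, and
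\[
|\len(\bar\gamma)-\len(\gamma)|\le\tfrac2r\len(\gamma).
\]
The difference $W(\gamma)-W(\bar\gamma)$ is the sum of the field terms of the quadrilaterals with vertices $z_{n-1},z_n,\bar z_n,\bar z_{n-1}$. The $n$-th of these lies in $\bar z_n+B_{3r}$, so
\[
W(\gamma)-W(\bar\gamma)\le NrK\le K\len(\gamma).
\]

Now replace each $e_n$ by a graph that attains $M_{e_n}$, and call the result $\tilde\gamma$. Its sides have length at least $|e_n|/(r-2)\ge1$, and by \eqref{e:var} it stays within distance $3r$ of $\bar\gamma$. Hence $\tilde\gamma\in\Gamma_{5L,1}$. By \eqref{e:len} and \eqref{e:add},
\[
\len(\tilde\gamma)\le(1+\epsilon)\len(\bar\gamma),\qquad W(\tilde\gamma)\ge W(\bar\gamma)+M\len(\bar\gamma).
\]
Together with $W(\tilde\gamma)\le I_{5L}\len(\tilde\gamma)$, these estimates give
\[
(1+\epsilon)\Big(1+\frac2r\Big)I_{5L}\ge\frac{W(\gamma)}{\len(\gamma)}+\Big(1-\frac2r\Big)M-K.
\]
Take the supremum over $\gamma$, then the expectation, and use \eqref{e:MK}.\qed

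\section{Appendix}

\subsection{Two Gaussian inequalities}

In the next two lemmas the index set is countable and the processes need not be centered. For finite index sets, the first is concentration for Lipschitz functions of a standard Gaussian vector \cite[Theorem 5.6]{blm}. The second is the Sudakov--Fernique inequality in the form that allows equal nonzero means, see \cite{v} or \cite[Theorem 2.2.3]{at}. The countable case follows by monotone convergence.

\begin{lemma}\label{A:conc}
Let $(X_t)$ be a Gaussian process with $\Var X_t\le v$ for all $t$, and suppose that $S:=\sup_tX_t$ has finite mean. Then
\[
\PP(|S-\E S|>u)\le2\exp\big(-u^2/(2v)\big)\quad\mbox{for all }u>0.
\]
\end{lemma}

Estimate \eqref{e:union} follows from this by a union bound and integration in $u$.

\begin{lemma}\label{A:sf}
Let $(X_t)$ and $(Y_t)$ be Gaussian processes with $\E X_t=\E Y_t$ and $\Var(X_t-X_s)\le\Var(Y_t-Y_s)$ for all $s,t$. Then $\E\sup_tX_t\le\E\sup_tY_t$.
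\end{lemma}

\subsection{A continuous version of the field term}

\begin{lemma}\label{A:version}
There is a version of $W$, defined for all paths simultaneously, that is continuous in the vertices, odd under reversal, invariant under subdivision of sides and insertion of excursions, and satisfies \eqref{e:add}. Moreover:
\begin{itemize}
\item[$(i)$] For every $s>0$ there is an integrable random variable $V_s$ such that $|W(\gamma)|\le NV_s$ for all polygons $\gamma\subset B_s$ with $N$ sides. In particular $0\le I_L\le V_L$ for $L\ge1$.
\item[$(ii)$] Every polygon satisfies $\Var W(\gamma)\le\len(\gamma)^2$.
\end{itemize}
\end{lemma}

{\sc Proof.}
Let $T(p,q)$ be the field term of the triangle $(0,p,q,0)$. Take $p,q,p',q'\in B_s$ and put $d:=|p-p'|+|q-q'|$. The winding numbers of the two corresponding triangles are bounded by $1$, and they differ only within distance $d$ of the boundary of the first. Hence $\E(T(p,q)-T(p',q'))^2\le C_sd$. As $T$ is Gaussian, Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{ry} provides a continuous version for which $V_s:=\sup_{p,q\in B_s}|T(p,q)|$ is integrable.

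The identities $T(q,p)=-T(p,q)$ and $T(p,q)=T(p,z)+T(z,q)$ for $z\in[p,q]$ hold almost surely for fixed points, and so for all points at once by continuity. For a path $\pi=(z_0,\ldots,z_N)$ set
\[
W(\pi):=\sum_{n=1}^NT(z_{n-1},z_n)-T(z_0,z_N).
\]
Winding numbers are additive, so this is a version of $W$. The algebraic properties and the bound $|W(\gamma)|\le NV_s$ can be read off from the formula. The bounds on $I_L$ follow from reversal and from $N\le\len(\gamma)$ for $\gamma\in\Gamma_{L,1}$.

For $(ii)$, let $n_1(x)$ and $n_2(y)$ count the crossings of $\gamma$ with the vertical line at $x$ and with the horizontal line at $y$. Then $w(\gamma,(x,y))^2\le n_1(x)n_2(y)$ almost everywhere, and each of $\int n_1$ and $\int n_2$ is at most $\len(\gamma)$.\qed

\medskip

We regard $W(h)$ as the field term of the polygon that runs along $[0,1]\times\{0\}$ and returns along the graph of $h$. Each class of polygons or functions used above is parametrized, through the vertices, by countably many subsets of Euclidean spaces on which $W$, $\len$ and $D$ are continuous. Every supremum in this paper can therefore be taken over a deterministic countable set, so that it is measurable and Lemmas~\ref{A:conc} and~\ref{A:sf} apply.

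\end{document}
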